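# Finiteness properties of automorphism groups of generalized Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalized Baumslag–Solitar groups $G$ for which $\mathrm{Out}(G)$ is of type $F_\infty$: they are those represented by only finitely many reduced labelled graphs. For all others, $\mathrm{Out}(G)$ is not of type $FP_b$, where $b$ is the first Betti number of the graph. We also construct, for every $n$, examples where $\mathrm{Out}(G)$ is of type $F_n$ but not $F_\infty$.

---

Let $G$ be a generalized Baumslag–Solitar (GBS) group, that is, the fundamental group of a finite graph of infinite cyclic groups. Such a splitting is recorded by a *labelled graph* $\Gamma$, in which each half-edge carries the non-zero integer describing the corresponding inclusion. The graph is *reduced* if the labels $\pm1$ occur only on loops. We always exclude $\mathbf Z$, $\mathbf Z^2$ and the Klein bottle group. By Forester's work [8], the Bass–Serre trees of all labelled graphs representing $G$ then have the same elliptic subgroups and are related by expansions and collapses. They form a deformation space, on which $\mathrm{Out}(G)$ acts.

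Levitt [13] determined when this space contains a single reduced tree. In that case $\mathrm{Out}(G)$ is virtually abelian. More generally, if the modular homomorphism takes no integer value other than $\pm1$, there are finitely many reduced graphs [9], and $\mathrm{Out}(G)$ has a finite index subgroup with a finite classifying space [14]. Clay and Forester [6] found a decidable criterion for the number of reduced graphs to be finite.

Much less is known when this number is infinite. Collins and Levin [7] showed that $\mathrm{Out}(BS(2,4))$ is not finitely generated, and Clay [5] gave a geometric proof. Finite generation is also understood when $\mathrm{Out}(G)$ is virtually nilpotent [14], and for commensurating HNN-extensions of free abelian groups [1]. These results rely on an explicit description of $\mathrm{Out}(G)$. We give here an obstruction to finiteness which applies to all GBS groups.

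It is already visible in $BS(2,6)$ or $BS(2,4)$. Let $BS(2,4)=\langle a,t\mid ta^2t^{-1}=a^4\rangle$ act on $\mathbf Q$, with $a$ acting as $x\mapsto x+1$ and $t$ as $x\mapsto 2x$. If an automorphism $\varphi$ fixes $a$, then $\varphi(t)$ acts as $x\mapsto 2x+q(\varphi)$, and $q$ is a homomorphism. It takes the value $2^{2-j}$ on the twist $t\mapsto t\,(t^{-j}a^2t^j)$, so its image is not finitely generated. In general we replace $q$ by a volume class of higher degree.

**Theorem 1 (characterization).** *Let $G$ be represented by a reduced labelled graph $\Gamma$ with first Betti number $b$. The following are equivalent:*

1. *$\mathrm{Out}(G)$ is of type $F_\infty$.*
2. *$\mathrm{Out}(G)$ is of type $FP_b$.*
3. *$G$ is represented by only finitely many reduced labelled graphs.*
4. *$G$ is a solvable Baumslag–Solitar group, or no edge group of $\Gamma$ is conjugate in $G$ to a proper subgroup of itself.*

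*If $b\le2$, they are also equivalent to $\mathrm{Out}(G)$ being finitely generated.*

The equivalence of (3) and (4), and the decidability of these conditions, are due to Clay and Forester [6]. The implication (3) ⇒ (1) is a standard use of deformation spaces. What is new is (2) ⇒ (3), together with the last assertion.

One cannot replace $b$ in condition (2) by a constant.

**Theorem 2 (examples).** *For $m\ge2$, let*
$$G=\langle a,t,s_0,\dots,s_{m-1}\mid tat^{-1}=a^{2^m},\ [s_i,a^{3\cdot2^i}]=1\rangle .$$
*Then $\mathrm{Out}(G)$ is not of type $FP_m$. Given $n$, it is of type $F_n$ for all sufficiently large $m$.*

Thus there are infinitely many $n$ for which some GBS group has $\mathrm{Out}(G)$ of type $F_n$ but not $F_{n+1}$. These groups behave in this respect like $SL_m(\mathbf F_q[x])$ (see [4]). Both theorems also hold for $\mathrm{Aut}(G)$, since $\mathrm{Inn}(G)$ is of type $F_\infty$. We do not compute the exact finiteness length of the examples, and we do not characterize finite generation when $b\ge3$.

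We use three general results throughout.

- A deformation space of a finitely generated group is contractible in the weak topology. This remains true if edge stabilizers are restricted to a family closed under conjugation and taking subgroups [11, Theorem 6.1].
- The stabilizer in $\mathrm{Out}(G)$ of the Bass–Serre tree of a labelled graph is finitely generated and virtually abelian [14].
- A group acting cocompactly on an $(n-1)$-connected complex, with cell stabilizers of type $F_\infty$, is of type $F_n$ [3].

All trees are minimal and have no redundant vertices. The first two sections contain the proof of Theorem 1, and the remaining four that of Theorem 2.

## Volume

Fix a non-trivial elliptic element $a$. Every elliptic $g$ satisfies a relation $g^q=a^p$ with $q\neq0$, and we call $w(g)=p/q$ its *weight*. On each vertex group, $w$ is an injective homomorphism. An automorphism $\varphi$ multiplies all weights by $\chi(\varphi)=w(\varphi(a))$. Applying $\chi$ to inner automorphisms gives the modular homomorphism $\Delta:G\to\mathbf Q^*$. It is trivial on elliptic elements and invariant under $\mathrm{Aut}(G)$.

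A *cocycle* is a map $\delta:G\to\mathbf Q$ with $\delta(gh)=\delta(g)+\Delta(g)\delta(h)$. Let $E$ be the space of cocycles vanishing on elliptic elements. These are the cocycles of the free group $\pi_1(\Gamma)$, so $\dim E=b$. The space $E$ contains the coboundaries $\partial q:g\mapsto(\Delta(g)-1)q$.

Let $\mathbf A$ be the set of cocycles equal to $w$ on elliptic elements. Such a cocycle may be prescribed freely on the stable letters of a standard presentation, so $\mathbf A$ is an affine space over $E$. The group $\mathrm{Aut}(G)$ acts on $\mathbf A$ and $E$ by
$$\varphi\cdot\delta=\chi(\varphi)\,\delta\circ\varphi^{-1}.$$
We have $\varphi\cdot\partial q=\chi(\varphi)\partial q$, and conjugation by $h$ sends $\delta$ to $\delta+\partial(\delta(h))$.

We define a volume on $E$, in the manner of Reidemeister torsion. Let $T$ be the Bass–Serre tree of a labelled graph. Let $C^0$ and $C^1$ be the spaces of rational cochains $c$ on $T$ satisfying $c(gy)=\Delta(g)c(y)$. Choose one vertex or edge $y$ in each orbit, and a generator $x_y$ of $G_y$. The numbers $c(y)/w(x_y)$ are coordinates on $C^0$ and $C^1$, well defined up to sign. They define volumes on these spaces.

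Given a vertex $v$, consider the sequence
$$0\to C^0\to C^1\oplus\mathbf Q\to E\to0 .$$
The first map is $f\mapsto(df,f(v))$. The second sends $(c,q)$ to the cocycle $g\mapsto c[v,gv]-\partial q(g)$, where $c[v,u]$ is the sum of $c$ along the segment. If this cocycle vanishes, then $f(u)=q+c[v,u]$ belongs to $C^0$. Counting dimensions, we see that the sequence is exact. It therefore defines a volume on $E$.

**Lemma (volume).** *This volume does not depend on $T$ or $v$. An automorphism $\varphi$ multiplies it by $|\chi(\varphi)|$.*

*Proof.* Changing $v$ to $v'$ amounts to the shear $(c,q)\mapsto(c,q+c[v,v'])$.

Suppose that $T'$ is obtained by collapsing the orbit of an edge $e=uu'$, with $G_e=G_u$ and $u,u'$ in distinct orbits. Take $v=u'$. Pulling back cochains embeds the sequence of $T'$ in that of $T$. On $C^0(T)$, replace the coordinate $f(u)/w(x_u)$ by $(f(u)-f(u'))/w(x_u)$. This does not change the volume. The quotients $C^0(T)/C^0(T')$ and $C^1(T)/C^1(T')$ are lines, with this new coordinate and $c(e)/w(x_e)$ respectively. Since $G_e=G_u$, the map $d$ induces $\pm1$ between them. So $T$ and $T'$ define the same volume, and by [8] all trees do.

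Finally, let $T^\varphi$ be $T$ with $g$ acting as $\varphi^{-1}(g)$. Multiplication by $\chi(\varphi)$ maps the sequence of $T$ to that of $T^\varphi$, and induces the action of $\varphi$ on $E$. It preserves the coordinates on $C^0$ and $C^1$, and dilates the factor $\mathbf Q$ by $\chi(\varphi)$. ∎

The next lemma uses the top exterior power of the radiance obstruction of an affine action (compare [10]).

**Lemma (periods).** *Let a group $\Pi$ of type $FP_d$ act on a rational affine space of dimension $d$, preserving volume. There is $\varepsilon>0$ such that, whenever $d$ commuting elements of $\Pi$ act as independent translations, the translation vectors span a volume at least $\varepsilon$.*

*Proof.* We may pass to the subgroup preserving orientation. Fix a point $x$. The signed volume of the simplex $(g_0x,\dots,g_dx)$ is an invariant cocycle, and defines a homomorphism $H_d(\Pi;\mathbf Z)\to\mathbf Q$. Its image is finitely generated, hence cyclic. The standard fundamental cycle of $\mathbf Z^d$ triangulates the parallelepiped spanned by the translations, so the volume of this parallelepiped lies in the image. ∎

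## Twists

We prove (2) ⇒ (3) by bounding the labels of all reduced graphs representing $G$.

Let $\Gamma$ be such a graph. Choose a root $v$ and a spanning tree, and lift them to $T$. An edge $e$ outside the spanning tree has a stable letter $t_e$, with a relation $t_ex_u^\lambda t_e^{-1}=x_{u'}^{\lambda'}=x_e$. Let $\mu_e>0$ be the least common multiple of $\lambda$ and $\lambda'$, and choose integers $i,j$ with $i/\lambda'+j/\lambda=1/\mu_e$. Consider the twist
$$t_e\mapsto x_{u'}^i\,t_e\,x_u^j$$
fixing all other generators. It acts on $\mathbf A$ as a translation, which changes $\delta(t_e)$ by $\pm w(x_e)/\mu_e$ and does not affect the other stable letters. These $b$ twists commute and fix $x_v$.

Let $M$ be the product of all the $\mu_e$ and, for each edge of the spanning tree, of the absolute value of its label at the endpoint farther from $v$. *The $b$ translations span the volume $|w(x_v)|/M$.*

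Indeed, the translation attached to $e$ lifts to $\pm1/\mu_e$ times the basis vector of $C^1$ attached to $e$. It remains to compute the determinant of the map sending $f\in C^0$ to $f(v)$ and the restriction of $df$ to the spanning tree. This map is triangular. Up to sign, its diagonal entries are $w(x_v)$ and the inverses of the labels just described.

Now assume that $\mathrm{Out}(G)$ is of type $FP_b$. There are two kinds of roots.

• Suppose that $G_v$ is a maximal elliptic subgroup. There are finitely many such subgroups up to conjugacy, so we may assume that $G_v$ is a fixed subgroup $P$, independent of $\Gamma$. Let $\Pi$ be the stabilizer of $P$ in $\mathrm{Aut}(G)$. It maps onto a finite index subgroup of $\mathrm{Out}(G)$, with kernel $N(P)/Z(G)$.

The normalizer $N(P)$ acts cocompactly on the fixed subtree of $P$, with all stabilizers equal to $P$. So the kernel is an extension of a cyclic group by a finitely generated free group, and $\Pi$ is of type $FP_b$. Since $\chi=\pm1$ on $\Pi$, the two lemmas bound $M$ independently of $\Gamma$.

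• Otherwise, since $\Gamma$ is reduced, $v$ carries an *ascending loop* $e$, with relation $t_ex_vt_e^{-1}=x_v^r$ and $|r|\geq2$. Then $\partial\mathbf Q$ is a line. By the volume lemma, $\mathrm{Out}(G)$ acts on the $(b-1)$-dimensional space $\mathbf A/\partial\mathbf Q$ preserving volume.

Write $M=|r|M'$. The cocycle $\partial(w(x_v))$ takes the value $(r-1)w(x_v)$ on $t_e$, while the translation attached to $e$ takes the value $\pm w(x_v)$. So the other $b-1$ twists span the volume $|r-1|/M\le2/M'$ in $E/\partial\mathbf Q$. The periods lemma bounds $M'$. Only type $FP_{b-1}$ is used here.

Given a half-edge, take as root the opposite endpoint of its edge. Its label divides $M$, and in the second case it divides $M'$ unless the edge is the chosen ascending loop. So it only remains to bound the label $r$ of an ascending loop.

If this loop is the whole graph, then $r$ generates $\Delta(G)$. If not, slide an adjacent half-edge around it, so that the label of that half-edge is multiplied by $r$. The new graph is reduced, and the bound already obtained applies to the new label.

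The number of vertices is bounded too. At most $b$ of them carry an ascending loop, and the groups of the others are pairwise non-conjugate maximal elliptic subgroups. This proves (3).

Suppose now that $b=2$ and that $\mathrm{Out}(G)$ is only assumed to be finitely generated. Only the first kind of root needs a new argument, and it suffices to see that the translations in the image of $\Pi$ form a finitely generated group. If $\Delta$ is non-trivial, the linear parts are triangular with eigenvalues $\pm1$, so this image is finitely generated and virtually nilpotent. If $\Delta$ is trivial, the linear parts preserve the lattice $\mathrm{Hom}(\pi_1(\Gamma),\mathbf Z)$, so the finitely generated group $\Pi$ preserves an affine lattice. In both cases we are done.

For (3) ⇒ (1), note that a tree has only finitely many refinements in the deformation space. Indeed, a vertex can only be replaced by a finite tree spanned by the attaching points of its finitely many incident edges. Every tree refines a reduced one, so (3) implies that $\mathrm{Out}(G)$ acts cocompactly on the poset of trees. This poset is contractible, and the stabilizers are of type $F_\infty$. Theorem 1 is proved.

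## Strands

From now on $G$ is as in Theorem 2. Sliding around the loop $t$ makes $M'$ unbounded, so the second case above shows that $\mathrm{Out}(G)$ is not of type $FP_m$. To prove type $F_n$, we construct a highly connected cocompact complex of trees. The main idea is that an edge which is not in use can be inserted so as to break a large label into smaller ones. This is a geometric version of the relation $e_{ij}(x^{p+q})=[e_{ik}(x^p),e_{kj}(x^q)]$ between elementary matrices.

Let $B=\langle a,t\rangle$. For $I\subset\{0,\dots,m-1\}$, let $G_I$ be generated by $B$ and the $s_i$ with $i\in I$. An elliptic subgroup is *small* if it has a generator of weight $3\cdot2^j$, with $j\in\mathbf Z$. Its *level* is then $-j$, and its *residue* is $j$ mod $m$. The residue is invariant under conjugation. We write $C_k=\langle a^{3\cdot 2^k}\rangle$.

The group $B$ acts on $\mathbf Q_2$ by $a(x)=x+1$ and $t(x)=2^mx$. Hence it acts on the tree $L$ of balls of $\mathbf Q_2$, whose edges we give length $1$. The vertex $o_k=2^k\mathbf Z_2$ has stabilizer $\langle a^{2^k}\rangle$, and $L/B$ is a circle.

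Consider the splitting of $G_I$ with vertex group $B$ and stable letters $s_i$. Take its deformation space, with edge stabilizers restricted to subgroups of small groups. Every edge stabilizer then lies between two small groups, so it is small. Vertex stabilizers are small or conjugate to $B$. Let $\mathcal D_I$ be the space of metric trees obtained from these by blowing up the vertex fixed by $B$ into $L$, each incident edge being attached at any point of $L$ fixed by its stabilizer.

We shall use the following remark several times.

**(F)** *If a space of trees is obtained from another by choosing attaching points freely in given subtrees, the forgetful map is a homotopy equivalence.* Indeed, it maps cells linearly onto cells, and its fibres are products of trees.

In particular, $\mathcal D_I$ is contractible. For $T\in\mathcal D_I$, let $\hat L$ be the union of the translates of $L$. Its image in the labelled graph $T/G_I$ is *the circle*. We take all labels positive. The level $\nu(x)$ of a point $x\in T$ is that of the largest small subgroup fixing $x$.

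An *end* is a half-edge outside the circle whose label is not $1$. Half-edges attached to the circle are ends, since their labels are divisible by $3$. Detach every end from its vertex, and discard the circle. We call the resulting components *flats*. Each flat has a residue. It contains an end, because otherwise its group would be a maximal elliptic subgroup.

**Lemma (strands).** *For each $i\in I$, exactly one flat of residue $i$ is either a tree with two ends, or a graph with one cycle and one end. All other flats are trees with one end.*

*Proof.* In a flat with $e$ ends and first Betti number $\beta$, the number of edges minus the number of vertices is $\beta+e-1\ge0$ (the detached tips are not counted as vertices). The sum of these numbers over the flats of residue $i$ is unchanged by expansions and collapses. It is therefore $1$ if $i\in I$, and $0$ otherwise. ∎

The *strand* of residue $i$ is the arc joining the two ends of this flat, or its cycle. An edge outside the circle lies in a strand if and only if, after deleting it, every vertex is still joined to an end within its flat. Equivalently, no vertex group of the associated one-edge splitting has a maximal elliptic subgroup. So this property depends only on that splitting.

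A *valley* is a segment of $T$ whose interior has constant level and avoids $\hat L$, and whose endpoints each lie in $\hat L$ or at a higher level. It projects to an immersed path running from an end to an end in a flat. Hence *every valley covers a whole strand*.

A path is *rising* if it meets $\hat L$ at most at its terminal point, and the level never decreases along it. A *rising cycle* is a rising path from a point to a higher point of the same orbit. The *height* of a rising path from $x$ to $z\in\hat L$ is $\nu(z)-\nu(x)$ if $z$ is a translate of a vertex of $L$, and $\nu(z)+1-\nu(x)$ otherwise.

Let $\mathcal Y_I\subset\mathcal D_I$ consist of the trees with no rising cycle. In such a tree heights are bounded, and every point outside $\hat L$ is joined to $\hat L$ by a rising path. Let $\mathcal Y_I^N\subset\mathcal Y_I$ be the subspace where all heights are at most $N$. A rising path lifts to a rising path in any refinement, with height at least as large. So these subspaces are closed.

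Let $X_I\subset\mathcal Y_I$ consist of the trees in which every edge outside the circle lies in a strand, and every strand has length $1$. Set $X_I^N=X_I\cap\mathcal Y_I^N$.

**Lemma (retraction).** *$\mathcal Y_I$ deformation retracts onto $X_I$, by a homotopy preserving each $\mathcal Y_I^N$.*

*Proof.* Consider the edges lying neither in the circle nor in a strand. In a flat with two ends, orient them towards the strand. In any other flat, orient them towards the end. Each has label $1$ at its origin, and no two have the same origin. A cycle of such edges would be rising, so they form a collapsible forest. Shrink this forest and rescale the strands. ∎

In a tree of $X_I$, each strand is an arc whose ends are attached to the circle, or to the interior of a strand which *carries* them. As there is no rising cycle, the strands may be ordered so that each is attached only to the circle and to earlier ones.

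## Splittings

Let $\mathcal W_I$ be the following simplicial complex. A simplex is a splitting $\sigma$ of $G_I$ obtained from a tree of $\mathcal D_I$ by keeping at most one edge in each strand, and collapsing everything else. It is determined by its one-edge collapses, since its length function is the sum of theirs. Let $\mathcal W^0_I$ be the subcomplex of splittings with only one vertex.

**Lemma (splittings).** *The complex $\mathcal W^0_I$ is $n$-connected if $|I|\ge3n+6$. Any simplex of $\mathcal W^0_I$ with set of residues $J$ is taken, by an automorphism of $G_I$ fixing $B$ pointwise, to the splitting with vertex group $G_{I\setminus J}$ and stable letters $s_k$, $k\in J$.*

*Proof.* For a complex $K$, let $\kappa(K)$ be its connectivity plus $2$. Thus $\kappa(\emptyset)=0$ and $\kappa(K*K')\ge\kappa(K)+\kappa(K')$.

Let $\sigma$ be a simplex of $\mathcal W_I$, possibly empty, and let $v$ be a vertex of its quotient graph. Say that $v$ is *anchored* if its group contains a conjugate of $B$. Let $I_v$ be the set of residues of the strands entirely collapsed to $v$. The count made in the strands lemma, applied to the vertex group, shows that $I_v$ does not depend on the tree. Let $K(\sigma,v)$ be the part of the link of $\sigma$ with residues in $I_v$. Let $K^0(\sigma,v)$ consist of the simplices $\tau$ all of whose edges are loops in the quotient graph of $\sigma\cup\tau$.

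• We first show that $\kappa(K(\sigma,v))\ge|I_v|$. The poset $\mathcal D_\sigma$ of trees of $\mathcal D_I$ refining $\sigma$ is contractible. Indeed, collapsing the preimage of each vertex of $\sigma$ onto the minimal subtree of its stabilizer is a deformation retraction of posets. By (F), its image is equivalent to a product of deformation spaces of the vertex groups.

Consider the poset of pairs $(T,\tau)$, with $\tau$ a non-empty simplex of $K(\sigma,v)$ and $T\in\mathcal D_{\sigma\cup\tau}$. The fibre over $\tau$ is contractible. The fibre over $T\in\mathcal D_\sigma$ is a join of $|I_v|$ non-empty sets, one for each strand. The claim follows from Quillen's fibre lemma: a poset map with $k$-connected fibres is an isomorphism on $\pi_i$ for $i\le k$ (see [2]).

• Next we remove the edges which are not loops, following the method used for sphere systems in [12]. Let $c(v)=|I_v|/3$ if $v$ is anchored or $I_v$ is empty, and $c(v)=(|I_v|+1)/3$ otherwise. We prove $\kappa(K^0(\sigma,v))\ge c(v)$ by induction on $|I_v|$.

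Let $\tau$ be a $p$-simplex of $K(\sigma,v)$ with no loop. It splits $v$ into vertices $v_j$. Let $K_\tau$ be the join of the complexes $K^0(\sigma\cup\tau,v_j)$. One obtains $K(\sigma,v)$ from $K^0(\sigma,v)$ by attaching the contractible complexes $\tau*K_\tau$ along $\partial\tau*K_\tau$, in order of increasing $p$. If $q$ of the $v_j$ are unanchored with $I_{v_j}\neq\emptyset$, then by induction
$$\kappa(\partial\tau*K_\tau)\ \ge\ p+\sum_jc(v_j)\ =\ \frac{|I_v|+2p+q-1}{3}.$$
This is at least $c(v)$, except when $p=0$ and one of the two vertices, say $v_1$, is unanchored with $I_{v_1}=\emptyset$.

In this exceptional case, all flats above $v_1$ are trees with one end. So the group of $v_1$ is an ascending HNN-extension of any of its small subgroups, and in particular of the group of the edge $\tau$. Refine $v_1$ by this HNN-extension, attaching $\tau$ with label $1$ and the other incident edges at any vertices that they fix. The new loop $\tau'$ lies in the same strand as $\tau$. Collapsing $\tau$ shows that $\tau'*K_\tau\subset K^0(\sigma,v)$.

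Let $K'$ be the union of $K^0(\sigma,v)$ and the exceptional cones. The other attachments do not change $\pi_i$ for $i\le \lceil c(v)\rceil-2$, so $\kappa(K')\ge c(v)$. The map $\tau\mapsto\tau'$ retracts $K'$ onto $K^0(\sigma,v)$, and the induction is complete.

Taking $\sigma$ empty gives the first assertion. We have also shown that $K^0(\sigma,v)$ is non-empty when $I_v$ is non-empty. So every simplex of $\mathcal W^0_I$ extends to a splitting with $|I|$ loops. Its vertex is anchored and contains no strand, so its group is $B$. Multiplying the stable letter of residue $k$ on both sides by elements of $B$, we may assume that it centralizes $C_k$. This gives the required automorphism. ∎

## Rerouting

Let $I$ and $J$ be disjoint. Define $\iota:\mathcal D_I\to\mathcal D_{I\cup J}$ by attaching, for each $k\in J$, an edge of length $1$ with stabilizer $C_k$ from $o_k$ to $s_ko_k$. We call these edges *spare*.

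**Lemma (rerouting).** *Let $R=6|I|$, and suppose that $|J|\ge(n+1)R(R+2)$. Let $f$ be a map from a disc $D$ of dimension at most $n$ to $\mathcal D_I$. There is a homotopy $f_u:D\to\mathcal D_{I\cup J}$, with $f_0=\iota f$, such that:*

1. *$f_1(D)\subset\mathcal Y_{I\cup J}$;*
2. *if $f(x)\in\mathcal Y_I^N$ with $N\ge1$, then $f_u(x)\in\mathcal Y_{I\cup J}^N$ for all $u$;*
3. *if moreover $N\ge m+5$, then $f_1(x)\in\mathcal Y_{I\cup J}^{N-1}$.*

*Proof.* • We first deform $f$ so that levels vary gradually. By compactness, choose $\ell<1$ smaller than the length of every strand and every embedded cycle in the quotient graphs of the family. A segment of length at most $\ell$ contains no valley. So stabilizers first increase and then decrease along it, and the level varies by at most some constant $c\ge1$. For $0<\eta\le\ell/(8c)$, set
$$\nu_\eta(y)=\max_{d(y,z)\le\ell/2}\big(\nu(z)-\lceil d(y,z)/\eta\rceil\big).$$
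The maximum is attained within distance $c\eta$ of $y$. Hence $\nu_\eta$ varies by at most $1$ over a distance $\eta$. We have $\nu_\eta\ge\nu$, with equality on $\hat L$. There is also equality at the point of each strand which is farthest from the ends of its flat.

Let $T_\eta$ be the tree with the same quotient metric graph as $T$, and with groups enlarged to the levels $\nu_\eta$. It is obtained from $T$ by finitely many folds, each raising the level along a short path which leads up to a higher point. Such a fold amounts to collapsing the path and expanding it again, so $T_\eta\in\mathcal D_I$. The folded segments vary continuously with $(T,\eta)$ and vanish as $\eta\to0$. We thus get a homotopy starting at $f$.

This homotopy preserves each $\mathcal Y^N_I$. Indeed, consider an immersed path in the quotient graph which is rising for $\nu_\eta$, and which either ends on the circle or winds around a rising cycle. If $\nu$ dropped somewhere along it, some drop would be followed by a valley. This valley contains a point where $\nu_\eta=\nu$, so $\nu_\eta$ would drop as well. The path is therefore rising for $\nu$, with height at least as large.

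We now fix $\eta$ and assume that, in all trees $f(x)$, the level varies by at most $1$ over a distance $\eta$.

• Next we choose where to insert the spare edges. Cover $D$ by finitely many open sets $O$, each with a tree $T_O\in\mathcal D_I$, such that $f(x)$ collapses onto $T_O$ for $x\in O$, and the collapsed edges have total length less than $\eta$ in the quotient. Since $\dim D\le n$, we may assume that these sets form $n+1$ families, each consisting of disjoint sets. Choose functions $\psi_O:D\to[0,1]$ supported in $O$, with $\max_O\psi_O=1$. Give each family its own set of $R(R+2)$ residues of $J$, and write $J_O$ for the set given to the family of $O$.

Outside the circle, $T_O/G_I$ consists of at most $3|I|$ arcs whose interior vertices have valence $2$. Since every flat has an end, the level has no interior local maximum on an arc. So we may divide the arcs into at most $R$ *runs*, along which the level is monotone. An edge of a run is a *middle edge* if its level is neither the lowest nor the highest among the edges of the run. A run is *long* if at least $R$ residues of $J_O$ occur on its middle edges.

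Choose a middle edge in each long run, so that the chosen edges have distinct residues, all in $J_O$. For $x\in O$, the midpoints of these edges in $f(x)/G_I$ are the *cut points* of $O$. They have the following property.

$(*)$ *Let $x\in O$. Every rising cycle of $f(x)$ passes through a cut point of $O$. If $f(x)\in\mathcal Y_I^N$ and $N\ge m+5$, so does every rising path of height $N$.*

Indeed, consecutive edges of $T_O$ met by such a path have levels differing by at most $1$. A rising cycle climbs by a positive multiple of $m$, and a path of height $N$ meets edges of $T_O$ on at least $N-3$ levels. In both cases all residues occur. So the path meets $R+2$ residues of $J_O$ in a single run. This run is long, and the path meets its middle. The path can only leave the middle upwards. It also entered the middle from below, because it is closed or has maximal height. This proves $(*)$.

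Lift the chosen edge of residue $k$ to an edge of $T_O$ with stabilizer $C_k$, and let $p_k\in f(x)$ be its midpoint. If $T_O\in\mathcal Y_I$, we choose the lift so that some rising path starting from it ends on the ray of $L$ which goes up from $o_k$. To achieve this, translate the path so that it ends on $L$, and then apply a power of $t$ and a translation of $\mathbf Q_2$ belonging to $B$.

• We can now define the homotopy. As $u\psi_O(x)$ goes from $0$ to $1/2$, move the attaching point $y_k$ of the $k$-th spare edge along the segment from $o_k$ to $p_k$. This segment is fixed by $C_k$. As $u\psi_O(x)$ goes from $1/2$ to $1$, shrink the spare edge to a point. This is an elementary collapse, because $p_k$ has stabilizer $C_k$. Overlapping sets $O$ use different spare edges and different cut points, so $f_u$ is well defined and continuous.

Each spare edge has an endpoint on $\hat L$. A rising cycle of $f_u(x)$ is therefore a rising cycle of $f(x)$ which avoids the cut points where a spare edge has been collapsed. With $(*)$, this gives (1).

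Suppose that $f(x)\in\mathcal Y_I^N$. Then $T_O\in\mathcal Y_I$ whenever $x\in O$. So the segment from $p_k$ to $o_k$ consists of a rising path to $L$, followed by a path in $L$ along which the height does not increase. Let $\gamma$ be a rising path of $f_u(x)$ which ends on $\hat L$ and has positive height. It lies in a translate of $f(x)$, except that it may start or finish along a spare edge.

If $\gamma$ starts along the $k$-th spare edge, make it start instead lower down on the run of $p_k$, and then follow the segment from $p_k$ to $y_k$, stopping if it reaches $L$. If $\gamma$ finishes along the $k$-th spare edge, possibly collapsed, then $y_k$ has the same level as $p_k$. Make it continue instead to $p_k$, up the run, and on to $\hat L$. Each change strictly increases the height, and the result is a rising path of $f(x)$. So $\gamma$ has height less than $N$.

In the remaining case $\gamma$ is itself a rising path of $f(x)$, and has height at most $N$. If $u=1$, it avoids the cut points of some $O$ containing $x$, and $(*)$ applies. This proves (2) and (3). ∎

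## Connectivity

**Lemma (connectivity).** *For each $n$ there is $m_n$, independent of $m$, such that $X_I$ is $n$-connected whenever $|I|\ge m_n$.*

*Proof.* Let $\sigma$ be a simplex of $\mathcal W^0_I$ with set of residues $J$. Let $X(\sigma)\subset X_I$ be the subcomplex where the strands with residues in $J$ carry nothing and define the splitting $\sigma$. After applying an automorphism given by the splittings lemma, $X(\sigma)$ is obtained from $X_{I\setminus J}$ by attaching $|J|$ edges at arbitrary points fixed by their groups. By (F), the map $\iota:X_{I\setminus J}\to X(\sigma)$ is a homotopy equivalence.

In any tree of $X_I$ some strand carries nothing, and the strands carrying nothing do not jointly separate the quotient graph. So the complexes $X(\tau)$, for $\tau$ a vertex of $\mathcal W^0_I$, cover $X_I$. Their intersections are the $X(\sigma)$, and the nerve of this cover is $\mathcal W^0_I$.

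We argue by induction on $n$, the case $n=-1$ being clear. Let $s=\max(m_{n-1}+n+1,\,3n+6)$ and $R=6s$, and suppose that $|I|\ge s+(n+2)R(R+2)$. We show that every $n$-sphere in $X(\sigma)$ bounds in $X_I$, provided that $I'=I\setminus J$ has at least $s$ elements. The case where $\sigma$ is empty then proves the lemma. We use induction on $|I'|$.

If $|I'|=s$, a sphere in $X_{I'}$ bounds a disc in the contractible space $\mathcal D_{I'}$. By the rerouting lemma, its image under $\iota$ bounds in $\mathcal Y_I$, hence in $X_I$.

If $|I'|>s$, cover $X_{I'}$ as above. The nerve is $n$-connected, and non-empty intersections of at most $n+1$ pieces are $(n-1)$-connected. The map $\iota$ sends each piece into some $X(\sigma\cup\tau)$, so it is trivial on $\pi_n$ of each piece. Attach $(n+1)$-cells to each piece so as to make it $n$-connected, and extend $\iota$ over these cells. The enlarged complex is $n$-connected by the nerve theorem [2], which requires the nerve to be $n$-connected and the non-empty $p$-fold intersections to be $(n-p+1)$-connected. Hence $\iota$ is trivial on $\pi_n$. ∎

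We now take $I=\{0,\dots,m-1\}$ and drop it from the notation.

**Lemma (heights).** *If $m$ is large enough in terms of $n$, the pair $(\mathcal Y^N,\mathcal Y^{N-1})$ is $n$-connected for every $N\ge m+5$.*

*Proof.* Say that an end of a strand is *at rest* if it is attached to a translate of a vertex of $L$, at height less than $N$. A strand is *idle* if it is a single edge with both ends at rest.

In a tree of $X^N$, an end which is not at rest is attached to a point of an open interval of one of the following kinds:

- the interior of another strand;
- a vertex of $L$ at height $N$, together with the two open edges below it;
- any other open edge of $L$.

In the second case the strand of this end carries nothing, since heights are at most $N$. If $d$ ends are not at rest, moving them independently in their intervals describes an open $d$-cube in $X^N$. These cubes partition $X^N$, and $X^{N-1}$ is a union of cubes. On the boundary of a cube, either some end has come to rest, or some end has passed from a strand to what carries it. So $X^N$ is built by attaching these cubes successively, in order of non-decreasing dimension.

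Let $f:(D,\partial D)\to(\mathcal Y^N,\mathcal Y^{N-1})$, with $D$ a disc of dimension at most $n$. Retract $f$ into $X^N$, push it off the cubes of dimension greater than $n$, and apply simplicial approximation. Each simplex of $D$ now maps into a closed cube of dimension at most $n$. So all but $2n$ strands are idle throughout that simplex.

We push $f$ into $\mathcal Y^{N-1}$ one skeleton at a time, keeping it fixed on $\partial D$. Suppose that the $(j-1)$-skeleton maps into $\mathcal Y^{N-1}$, and that on each simplex all but $s$ strands are idle, with $s$ depending only on $n$ and $j$.

On a $j$-simplex $\alpha$, the idle strands define a constant simplex of $\mathcal W^0$ and have constant attaching points. After an automorphism, $f|_\alpha$ is therefore obtained from a map to $\mathcal Y_{I'}^N$, with $|I'|\le s$, by attaching fixed edges. If $m$ is large, we may select $(n+1)\,6s\,(6s+2)$ of these edges. Move their ends down $L$ to height $0$, and give them length $1$. Up to an automorphism, they are now attached as in the definition of $\iota$.

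The rerouting lemma deforms $f|_\alpha$ into $\mathcal Y^{N-1}$, through maps of pairs $(\alpha,\partial\alpha)\to(\mathcal Y^N,\mathcal Y^{N-1})$. The strands which were idle and were not selected stay idle. As usual, we may replace this homotopy by one which is fixed on $\partial\alpha$ and has no larger image.

Extend these homotopies to the higher simplices, using retractions of $\beta\times[0,1]$ onto $\beta\times\{0\}\cup\partial\beta\times[0,1]$. A simplex has at most $2^{n+1}$ faces, so the number of strands which are not idle on it is again bounded in terms of $n$ and $j$. This completes the induction. ∎

Fix $n$ and take $m$ large. Then $\mathcal Y\simeq X$ is $n$-connected, and so is the pair $(\mathcal Y,\mathcal Y^{m+4})$. Hence $X^{m+4}$ is $(n-1)$-connected.

It remains to see that $\mathrm{Out}(G)$ acts on $X^{m+4}$. The weights of elliptic elements form the group $\mathbf Z[1/2]$. So, after composing with a conjugation, an automorphism $\varphi$ sends $a$ to an element $a'\in B$ of weight $\pm2^j$. Neither $a$ nor $a'$ lies in a small subgroup. Hence each fixes a single vertex in the tree of the splitting with vertex group $B$, and for each of them $B$ is the normalizer of its centralizer. It follows that $\varphi(B)=B$.

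Every automorphism of $B$ is conjugation by an affine map of $\mathbf Q$, and is therefore induced by an isometry of $L$. Since $\varphi$ also preserves small subgroups and shifts all levels by a constant, it preserves $X^{m+4}$.

The trees of $X^{m+4}$ have $m$ strands and labels at most $3\cdot2^{m+4}$. So there are only finitely many quotient labelled graphs, and the action is cocompact. Its cell stabilizers are finitely generated and virtually abelian. Thus $\mathrm{Out}(G)$ is of type $F_n$, and Theorem 2 is proved.

## References

[1] N. Andrew, S. Hughes, M. Valiunas, *Outer automorphisms of HNN extensions of abelian groups*, arXiv:2610.28750.

[2] A. Björner, *Nerves, fibers and homotopy groups*, J. Combin. Theory Ser. A **102** (2003), 88–93.

[3] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra **44** (1987), 45–75.

[4] K.-U. Bux, R. Köhl, S. Witzel, *Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem*, Ann. of Math. **177** (2013), 311–366.

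[5] M. Clay, *Deformation spaces of $G$-trees and automorphisms of Baumslag–Solitar groups*, Groups Geom. Dyn. **3** (2009), 39–69.

[6] M. Clay, M. Forester, *On the isomorphism problem for generalized Baumslag–Solitar groups*, Algebr. Geom. Topol. **8** (2008), 2289–2322.

[7] D. J. Collins, F. Levin, *Automorphisms and Hopficity of certain Baumslag–Solitar groups*, Arch. Math. **40** (1983), 385–400.

[8] M. Forester, *Deformation and rigidity of simplicial group actions on trees*, Geom. Topol. **6** (2002), 219–267.

[9] M. Forester, *Splittings of generalized Baumslag–Solitar groups*, Geom. Dedicata **121** (2006), 43–59.

[10] W. Goldman, M. Hirsch, *The radiance obstruction and parallel forms on affine manifolds*, Trans. Amer. Math. Soc. **286** (1984), 629–649.

[11] V. Guirardel, G. Levitt, *Deformation spaces of trees*, Groups Geom. Dyn. **1** (2007), 135–181.

[12] A. Hatcher, *Homological stability for automorphism groups of free groups*, Comment. Math. Helv. **70** (1995), 39–62.

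[13] G. Levitt, *Characterizing rigid simplicial actions on trees*, Contemp. Math. **372** (2005), 27–33.

[14] G. Levitt, *On the automorphism group of generalized Baumslag–Solitar groups*, Geom. Topol. **11** (2007), 473–515.
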